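\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Pair correlation on sparse sets of scales]{Pair correlation and equidistribution:\\ sparse sets of scales and arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix any norm on $\R^d$ and a set $S$ of positive numbers. We prove that Poissonian pair correlation at the scales $s\in S$ forces a sequence in $\T^d$ to be uniformly distributed if and only if $S$ is unbounded. This answers a question of Steinerberger. Unbounded sets of scales suffice in the same way for every compactly supported probability measure on $\R^d$, and for every probability measure on a closed Riemannian manifold. With all integer scales, the implication holds for every probability measure on every compact doubling metric space. Finally, on the torus, $k$ well separated scales bound the low-frequency Weyl sums by a quantity exponentially small in $k$, and we determine the optimal exponential rate under the one-sided hypothesis.
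\end{abstract}

\maketitle

\section{Introduction}

Let $\|\cdot\|$ be a norm on $\R^d$, with closed unit ball $K$ of volume $|K|$. We use the same symbol for the induced distance on $\T^d=\R^d/\Z^d$. For a sequence $(x_n)$ in $\T^d$ put
\[
F_N(s)=\frac{1}{|K|s^dN}\,\#\bigl\{1\le m\ne n\le N:\ \|x_m-x_n\|\le sN^{-1/d}\bigr\},
\qquad \nu_N=\frac1N\sum_{n\le N}\delta_{x_n}.
\]
Call the sequence \emph{Poissonian at $s$} if $F_N(s)\to1$, and \emph{sub-Poissonian at $s$} if $\limsup_N F_N(s)\le1$.

\subsection{Previous results}
A sequence that is Poissonian at every $s>0$ is known to be uniformly distributed in the following cases: $d=1$ (Aistleitner, Lachmann and Pausinger \cite{ALP}; Grepstad and Larcher \cite{GL}), the maximum norm (Hinrichs, Kaltenb\"ock, Larcher, Stockinger and Ullrich \cite{HKLSU}), and the Euclidean norm (Steinerberger \cite{St}). The strongest refinements known to us are these.

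\begin{itemize}
\item \emph{Scales.} The proof in \cite{HKLSU} uses only $s\in\N$. Steinerberger \cite[\S2.3]{St} observed that his proof needs only a discrete sequence of scales $s_1<s_2<\cdots$ with
\begin{equation}\label{gap}
\lim_{k\to\infty}\ \max_{j\le k}\frac{s_{j+1}-s_j}{s_{k+1}}=0,
\end{equation}
and he left open whether this condition is necessary. For $d=1$, Hauke and Zafeiropoulos \cite{HZ} showed that a bounded set of scales does not suffice.

\item \emph{Spaces and measures.} Marklof \cite{Ma} showed that it is enough to be sub-Poissonian at every $s>0$. He treats triangular arrays in compact Riemannian manifolds with the volume measure, and in bounded Euclidean domains with a continuous positive density. See also \cite{GS} for manifolds, and \cite{We} for a $p$-adic version of the notion.

\item \emph{Quantitative forms.} For $d=1$, if $F_N\to F$ pointwise and $\nu_N\to f\,dx$, then $\int f^2\le\limsup_{s\to\infty}F(s)$ \cite[Theorem 2]{ALP}. For the Euclidean norm, Steinerberger \cite{St} showed that a sequence which is Poissonian at every $s<t$ satisfies
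$\limsup_N\sum_{0<|\ell|\le cN^{1/d}/t}|\widehat{\nu_N}(\ell)|^2=O(t^{-d})$.
\end{itemize}
Here $|\ell|$ is the Euclidean length of $\ell\in\Z^d$, and $\widehat{\nu_N}(\ell)=N^{-1}\sum_{n\le N}e^{-2\pi i\ell\cdot x_n}$.

The indicator function of a ball is not positive definite. The proofs in \cite{ALP,St,Ma} overcome this by averaging over many comparable radii, which is the source of \eqref{gap}. No such average is available for a set of scales such as $\{2^j\}$ or $\{j!\}$.

\subsection{New results}
We first determine exactly which sets of scales suffice.

\begin{theorem}\label{A}
For every $d\ge1$, every norm on $\R^d$ and every $S\subset(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is unbounded.
\item[(ii)] Every sequence in $\T^d$ that is sub-Poissonian at each $s\in S$ is uniformly distributed.
\item[(iii)] Every sequence in $\T^d$ that is Poissonian at each $s\in S$ is uniformly distributed.
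\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is a special case of a theorem that needs no group structure and no regularity of the measure. Let $(X,\rho)$ be a compact metric space, with closed balls $B(x,r)$. Let $\mu$ be a Borel probability measure with support $X$. (For any other measure, take $X$ to be its support.) Put $V(x,r)=\mu(B(x,r))$. For points $x_1,\dots,x_N\in X$ define $\nu_N$ as above, and
\[
P_N(r)=\frac1{N^2}\sum_{m\ne n}\frac{\one[\rho(x_m,x_n)\le r]}{V(x_m,r)} .
\]
Independent points with law $\mu$ have $\E P_N(r)=1-1/N$. On the torus, $P_N(sN^{-1/d})=F_N(s)$ for large $N$. In this general setting we allow triangular arrays: the points may depend on $N$, and $N$ may run through any infinite set of integers. We need four definitions.

\begin{itemize}
\item $X$ is \emph{doubling} if there is $D$ such that, for all $r>0$, every ball of radius $4r$ is covered by $D$ sets of diameter at most $r$.

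\item $X$ satisfies the \emph{cone condition} if, for some $r_0>0$, the set $\{(y,x):0<\rho(y,x)<r_0\}$ has a finite Borel partition such that
\begin{equation}\label{cone}
\rho(x,z)\le\rho(x,y)-\tfrac12\rho(y,z)
\end{equation}
whenever $(y,x)$ and $(y,z)$ lie in the same class and $\rho(y,z)\le\rho(y,x)$.

\item Let $M(r)$ be the least number of sets of diameter at most $r$ that cover $X$. Positive numbers $r_N\to0$ are \emph{admissible} if $\lim_{s\to\infty}\limsup_N M(sr_N)/N=0$. If $M(r)=O(r^{-\alpha})$ as $r\to0$, then every $r_N\to0$ with $r_N\ge N^{-1/\alpha}$ is admissible.

\item A set $S\subset(0,\infty)$ is \emph{thick} if for every $k$ some interval $[R,2R]$ contains $k$ elements of $S$ at mutual distance at least $1$. The set $\N$ is thick, and so is every unbounded increasing sequence satisfying \eqref{gap}.
\end{itemize}

\begin{theorem}\label{B}
Let $X$ be a compact doubling metric space, let $\mu$ be any Borel probability measure with support $X$, and let $(r_N)$ be admissible. Assume that either
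\begin{enumerate}
\item[(a)] $S$ is unbounded and $X$ satisfies the cone condition, or
\item[(b)] $S$ is thick.
\end{enumerate}
If
\[
E:=\limsup_{s\to\infty,\ s\in S}\ \limsup_{N\to\infty}P_N(sr_N)<\infty,
\]
then every weak limit point of $(\nu_N)$ has the form $f\mu$ with $\int f^2\,d\mu\le E$. In particular, if $E\le 1$ then $\nu_N\to\mu$ weakly.
\end{theorem}

The cone condition is a variant of Federer's notion of a directionally limited metric \cite[2.8.9]{Fe}. It holds in $\R^d$ and $\T^d$ for every norm. To see this, partition the unit sphere into finitely many Borel sets of diameter at most $1/4$, and classify $(y,x)$ by the direction from $y$ to $x$. Let $z'$ be the point on the segment from $y$ to $x$ with $\rho(y,z')=\rho(y,z)$. Then $\rho(x,z')=\rho(x,y)-\rho(y,z)$ and $\rho(z,z')\le\frac12\rho(y,z)$, which gives \eqref{cone}. The same argument works on a closed Riemannian manifold: use a Borel orthonormal frame, and take $r_0$ below the injectivity radius and so small that each $\exp_y$ is $2$-Lipschitz on the ball of radius $r_0$. All these spaces are doubling, and both properties pass to subsets.

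Thus (a) applies to every compactly supported probability measure on these spaces, including singular ones. For the volume measure on a closed $d$-manifold, $V(x,r)$ is uniformly asymptotic to the Euclidean volume, and we recover \cite[Theorem 2(i)]{Ma} with ``all $s>0$'' replaced by any unbounded set. Choosing $S$ suitably, we also replace the $\limsup$ in the bound of \cite{ALP} by a $\liminf$, in every dimension and for every norm:
\[
\int_{\T^d} f^2\le\liminf_{s\to\infty}\ \limsup_{N\to\infty}F_N(s).
\]
Case (b) covers, for instance, all compact Ahlfors regular spaces. Section~\ref{examples} shows that neither the doubling hypothesis nor the cone condition in (a) can be dropped.

Our last theorem describes what finitely many scales give on the torus. Put
\[
\Phi(\xi)=\frac1{|K|}\int_K e^{-2\pi i\xi\cdot x}\,dx,\qquad
\kappa=-\min_{\xi\in\R^d}\Phi(\xi)>0,\qquad \theta=\frac{\kappa}{1+\kappa}.
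\]
For example, $\theta\approx0.178$ for $d=1$, and $\theta\approx0.117$ for the Euclidean plane. Call $s_1,\dots,s_k$ \emph{$\Lambda$-separated} if $s_1\ge1$ and $s_{j+1}\ge\Lambda s_j$ for all $j<k$.

\begin{theorem}\label{C}
In both statements the positive constants $\Lambda,c,C$ depend only on $q$ and the norm.
\begin{enumerate}
\item[(i)] Let $\theta<q<1$. There are $\Lambda,c,C$ such that every sequence in $\T^d$ that is sub-Poissonian at $\Lambda$-separated scales $s_1,\dots,s_k$ satisfies
\[
\limsup_{N\to\infty}\sum_{0<|\ell|\le cN^{1/d}/s_k}|\widehat{\nu_N}(\ell)|^2\le Cq^k .
\]
\item[(ii)] Let $0<q<\theta$. There are $\Lambda,c$ such that, for all $\Lambda$-separated $s_1,\dots,s_k$, some sequence in $\T^d$ is sub-Poissonian at these scales and has $|\widehat{\nu_N}(e_1)|^2\to cq^k$, where $e_1=(1,0,\dots,0)$.
\end{enumerate}
\end{theorem}

\subsection{Sources of ideas}
Theorem~\ref{B} is proved by pigeonholing an $L^2$ energy over scales, in the spirit of Bourgain \cite{Bo}. Lemma~\ref{shell}(a) is an averaged form of a phenomenon found by Hochman \cite{Ho}; we give a short direct proof. The combination of dilates of $\Phi$ in Theorem~\ref{C}(i) is modelled on the treatment of sets avoiding several distances by Oliveira Filho and Vallentin \cite{OV}. The final contraction in Section~\ref{bounded} is the device used in \cite{HZ}.

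\section{Three lemmas}

In this section and the next, $X$ and $\mu$ are as in Theorem~\ref{B}. Norms and inner products of functions are those of real $L^2(\mu)$. For each $r>0$ the function $V(\cdot,r)$ is upper semicontinuous, and by compactness it has a positive lower bound.

\begin{lemma}\label{doub}
For every finite Borel measure $\lambda$ on $X$, every $y\in X$ and every $r>0$,
\[
\int_{B(y,4r)}\frac{d\lambda(x)}{\lambda(B(x,r))}\le D.
\qquad\text{Consequently}\qquad
\int\frac{V(x,4r)}{V(x,r)}\,d\mu(x)\le D .
\]
\end{lemma}

\begin{proof}
Cover $B(y,4r)$ by $D$ closed sets $U$ of diameter at most $r$. For $x\in U$ we have $\lambda(B(x,r))\ge\lambda(U)$, so each $U$ contributes at most $1$. For the second bound take $\lambda=\mu$, integrate in $y$, and apply Fubini's theorem.
\end{proof}

For $0<W<R$, define the mean relative mass of a shell by
\[
\beta(R,W)=\int\frac{V(y,R+W)-V(y,R-W)}{V(y,R+W)}\,d\mu(y).
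\]

\begin{lemma}[Thin shells]\label{shell}
Assume (a) or (b) of Theorem~\ref{B}. For all $w,\eps>0$ there is a finite set $S'\subset S\cap(w,\infty)$ such that $\min_{s\in S'}\beta(sh,wh)\le\eps$ for all sufficiently small $h>0$.
\end{lemma}

\begin{proof}
(b) Let $k\ge\max(2,D/\eps)$. By thickness, some $[R,2R]$ contains $s_1,\dots,s_k\in S$ at mutual distance greater than $2w$. In particular $R>2w$. The $k$ shells $B(y,(s_j+w)h)\setminus B(y,(s_j-w)h)$ are disjoint subsets of $B(y,4Rh)$. Hence
\[
\sum_{j=1}^k\beta(s_jh,wh)\le\int\frac{V(y,4Rh)}{V(y,Rh)}\,d\mu(y)\le D,
\]
and one term is at most $\eps$.

(a) Choose $s_1,\dots,s_k\in S$ with $s_1\ge6w$ and $s_{j+1}\ge10s_j$. Put $R_j=s_jh$ and $W=wh$, where $h$ is so small that $R_k+W<r_0$. Let the partition in the cone condition have $J$ classes, and fix one class $\Gamma$. Define
\[
\Gamma_j=\{(y,x)\in\Gamma:\ R_j-W<\rho(y,x)\le R_j+W\},\qquad
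p_j(y)=\frac{\mu\{x:(y,x)\in\Gamma_j\}}{V(y,4R_j)}\le1 .
\]
We claim that
\begin{equation}\label{orth}
\int p_j\sum_{i<j}p_i\,d\mu\le1\qquad(1\le j\le k).
\end{equation}

Fix $j$ and $x$. Suppose that $(y,x)\in\Gamma_j$ and $(y,z)\in\Gamma_i$ with $i<j$. The triangle inequality and \eqref{cone} give
\[
R_j-R_i-2W\le\rho(x,z)\le R_j+W-\tfrac12(R_i-W).
\]
Since $W\le R_i/6$, the point $z$ lies in
\[
Z_i(x)=\{z:\ R_i/4\le R_j-\rho(x,z)\le2R_i\}.
\]
The sets $Z_i(x)$, $i<j$, are disjoint subsets of $B(x,R_j)$. Also, $(y,z)\in\Gamma_i$ implies $y\in B(z,2R_i)$, and then $B(z,2R_i)\subset B(y,4R_i)$. Therefore
\[
\int\one_{\Gamma_j}(y,x)\,p_i(y)\,d\mu(y)
\le\int_{Z_i(x)}\int_{B(z,2R_i)}\frac{d\mu(y)}{V(y,4R_i)}\,d\mu(z)\le\mu(Z_i(x)).
\]
Summing over $i<j$ gives
\[
\int\one_{\Gamma_j}(y,x)\sum_{i<j}p_i(y)\,d\mu(y)\le V(x,R_j).
\]
Divide by $V(x,R_j)$ and integrate in $x$. Since $V(x,R_j)\le V(y,4R_j)$ on $\Gamma_j$, this proves \eqref{orth}.

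By \eqref{orth} and $p_j\le1$ we have $\int(\sum_jp_j)^2d\mu\le3k$, so $\sum_j\int p_j\,d\mu\le\sqrt{3k}$. Now sum over the $J$ classes. We find an index $j$ for which
\[
u(y)=\frac{V(y,R_j+W)-V(y,R_j-W)}{V(y,4R_j)}
\qquad\text{satisfies}\qquad\int u\,d\mu\le J\sqrt{3/k}.
\]
The integrand of $\beta(R_j,W)$ lies in $[0,1]$. So it is at most its own square root, and hence at most $(u(y)V(y,4R_j)/V(y,R_j))^{1/2}$. By Cauchy--Schwarz and Lemma~\ref{doub},
\[
\beta(R_j,W)^2\le DJ\sqrt{3/k}.
\]
This is at most $\eps^2$ if $k$ was chosen large enough in terms of $D,J,\eps$.
\end{proof}

Let $A_rg(x)=V(x,r)^{-1}\int_{B(x,r)}g\,d\mu$. This operator need not be self-adjoint or preserve integrals, so we smooth with a symmetrized substitute.

\begin{lemma}[Smoothing]\label{smooth}
For each $r>0$ there is a linear operator $T_r$ on bounded Borel functions with the following properties.
\begin{enumerate}
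\item[(i)] $T_r$ preserves nonnegativity, constants and $\mu$-integrals.
\item[(ii)] If $g$ vanishes outside $B(x,W)$, then $T_rg$ vanishes outside $B(x,W+r)$.
\item[(iii)] $\|A_rg-g\|^2\le4D\,(\|g\|^2-\|T_rg\|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a(x,y)=\one[\rho(x,y)\le r]/V(x,r)$ and $b(x,y)=(a(x,y)+a(y,x))/(4D)$. The kernel $b$ is symmetric, and $\int b(x,y)\,d\mu(y)\le(1+D)/(4D)\le\frac12$ by Lemma~\ref{doub}. Define
\[
\Delta g(x)=\int b(x,y)\,(g(x)-g(y))\,d\mu(y),\qquad T_rg=g-\Delta g .
\]
Properties (i) and (ii) follow at once. Let
\[
\mathcal E=\frac12\iint b(x,y)(g(x)-g(y))^2\,d\mu\,d\mu=\frac1{4D}\iint a(x,y)(g(x)-g(y))^2\,d\mu\,d\mu .
\]
By symmetry $\langle\Delta g,g\rangle=\mathcal E$. By Cauchy--Schwarz, $\|\Delta g\|^2\le\mathcal E$ and $\|A_rg-g\|^2\le4D\mathcal E$. Thus $\|g\|^2-\|T_rg\|^2=2\mathcal E-\|\Delta g\|^2\ge\mathcal E$, which proves (iii).
\end{proof}

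\section{Proof of Theorem~\ref{B}}

Fix $E'>E$ and $0<\eps<1/3$. Removing a bounded part of $S$ affects neither (a) nor (b). So we may assume that for each $s\in S$,
\begin{equation}\label{hyp}
P_N(sr_N)\le E'\quad\text{for all large }N .
\end{equation}
By admissibility there is $w_0\in S$ with $M(w_0r_N)\le\eps^2N$ for all large $N$. Put $L=2DE'/\eps$, and fix an integer $k\ge4DL^2/\eps^2$.

For $j=1,\dots,k$ in turn, let $S_j\subset S\cap(2w_{j-1},\infty)$ be the finite set given by Lemma~\ref{shell} for the width $2w_{j-1}$ and the tolerance $\eps/L^2$, and put $w_j=w_{j-1}+\max S_j$. None of these choices depends on $N$, and they involve only finitely many scales. From now on $N$ is so large that \eqref{hyp} holds at all these scales and that each application of Lemma~\ref{shell} is valid with $h=r_N$.

\subsection*{Step 1: replacing the points by a bounded density}
Put $r=w_0r_N$ and $c_n=\#\{m\ne n:\rho(x_m,x_n)\le r\}$. Let $I$ be the set of indices $n\le N$ with
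\[
\frac1\eps\le c_n\le\frac{E'}{\eps}\,NV(x_n,r).
\]
The mean of $c_n/(NV(x_n,r))$ over $n\le N$ is $P_N(r)\le E'$. So the upper bound fails for at most $\eps N$ indices. If a set of diameter at most $r$ contains some $x_n$ with $c_n<1/\eps$, then it contains at most $2/\eps$ of the points. So the lower bound fails for at most $2M(r)/\eps\le2\eps N$ indices. Hence $\#I\ge(1-3\eps)N$.

Call a bounded function $g$ a \emph{$W$-model} if $0\le g\le L$ and $g=N^{-1}\sum_{n\in I}\varphi_n$, where each $\varphi_n$ is a probability density with respect to $\mu$ that vanishes outside $B(x_n,W)$. The function
\[
g_0=\frac1N\sum_{n\in I}\frac{\one_{B(x_n,r)}}{V(x_n,r)}
\]
is an $r$-model. Indeed, for $n\in I$ we have $\nu_N(B(x_n,r))=(c_n+1)/N\le(2E'/\eps)V(x_n,r)$. Lemma~\ref{doub} with $\lambda=\nu_N$ then gives
\[
g_0(y)\le\frac{2E'}\eps\int_{B(y,r)}\frac{d\nu_N(x)}{\nu_N(B(x,r))}\le L .
\]
By Lemma~\ref{smooth}, $T_t$ maps $W$-models to $(W+t)$-models. Every model has $\int g\,d\mu\le1$, and hence $\|g\|^2\le L$.

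\subsection*{Step 2: comparing a model with the pair count}
Let $g$ be a $W$-model, where $W\ge r$, and let $R>2W$. Each $m\in I$ has at least $1/\eps$ indices $n\ne m$ with $\rho(x_m,x_n)\le R$. So the diagonal terms can be absorbed:
\[
\frac1{N^2}\sum_{m,n\in I}\frac{\one[\rho(x_m,x_n)\le R]}{V(x_m,R)}\le(1+\eps)P_N(R).
\]
For $y\in B(x_m,W)$ and $z\in B(x_n,W)$, the triangle inequality gives
\[
\frac{\one[\rho(x_m,x_n)\le R]}{V(x_m,R)}\ge\frac{\one[\rho(y,z)\le R-2W]}{V(y,R+2W)} .
\]
Integrate this against $\varphi_m(y)\varphi_n(z)$ and sum over $m,n\in I$. Using $0\le g\le L$, we obtain
\begin{equation}\label{compare}
\begin{split}
(1+\eps)P_N(R)&\ge\int g(y)\,A_{R-2W}g(y)\,\frac{V(y,R-2W)}{V(y,R+2W)}\,d\mu(y)\\
&\ge\langle g,A_{R-2W}g\rangle-L^2\beta(R,2W).
\end{split}
\end{equation}

\subsection*{Step 3: finding a good scale}
For each $j$ choose $s_j\in S_j$, possibly depending on $N$, such that $\beta(s_jr_N,2w_{j-1}r_N)\le\eps/L^2$. Put
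\[
t_j=(s_j-2w_{j-1})r_N,\qquad g_j=T_{t_j}g_{j-1}.
\]
By induction, $g_j$ is a $w_jr_N$-model. Lemma~\ref{smooth}(iii) telescopes to
\[
\sum_{j=1}^k\|A_{t_j}g_{j-1}-g_{j-1}\|^2\le4D\|g_0\|^2\le4DL .
\]
So for some $j$ the function $g=g_{j-1}$ satisfies $\|g\|\,\|A_{t_j}g-g\|\le2L\sqrt{D/k}\le\eps$. Apply \eqref{compare} with $R=s_jr_N$ and $W=w_{j-1}r_N$. Together with \eqref{hyp}, this gives
\begin{equation}\label{norm}
\|g\|^2\le\langle g,A_{t_j}g\rangle+\eps\le(1+\eps)E'+2\eps .
\end{equation}

\subsection*{Step 4: passing to the limit}
Let $\phi\in C(X)$. The function $g$ in \eqref{norm} is a $w_kr_N$-model, and $w_kr_N\to0$. By uniform continuity of $\phi$,
\[
\Bigl|\int\phi\,d\nu_N-\int\phi g\,d\mu\Bigr|\le3\eps\sup|\phi|+o(1).
\]
Hence every weak limit point $\nu$ of $(\nu_N)$ satisfies
\[
\Bigl|\int\phi\,d\nu\Bigr|\le\bigl((1+\eps)E'+2\eps\bigr)^{1/2}\|\phi\|+3\eps\sup|\phi| .
\]
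Let $\eps\to0$ and $E'\to E$. Then $|\int\phi\,d\nu|\le\sqrt E\,\|\phi\|$ for all $\phi\in C(X)$. By the Riesz representation theorem, $\nu=f\mu$ with $\|f\|^2\le E$. If $E\le1$, then $\|f-1\|^2=\|f\|^2-1\le0$. So $\mu$ is the only limit point, and $\nu_N\to\mu$ by compactness. \qed

\section{Bounded sets of scales, and the proof of Theorem~\ref{A}}\label{bounded}

In Theorem~\ref{A}, (i)$\Rightarrow$(ii) is Theorem~\ref{B}(a) with $X=\T^d$ and $r_N=N^{-1/d}$. The implication (ii)$\Rightarrow$(iii) is trivial. The next proposition gives (iii)$\Rightarrow$(i). Its case $d=1$ is due to Hauke and Zafeiropoulos \cite{HZ}.

\begin{proposition}
For every $d$, every norm and every $t>0$, there is a sequence in $\T^d$ that is Poissonian at every $s\le t$ but is not uniformly distributed.
\end{proposition}

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If $Z$ is a square-integrable function of finitely many independent variables, and $Z^{(i)}$ is obtained by resampling the $i$th variable, then $\Var Z\le\frac12\sum_i\E(Z-Z^{(i)})^2$.

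\begin{proof}
We first build a sequence with a constant deficit of close pairs. Then we contract it.

\emph{A profile.} Let $\omega(v)=\max(0,1-|\log_2v|)$, so that $\sum_{k\in\Z}\omega(v/2^k)=1$ for $v>0$. Put
\[
\psi(u)=\Bigl(\int_0^u2v\,\omega(v)\,dv\Bigr)^{1/2}.
\]
This function is nondecreasing and at most $2$. It vanishes on $[0,\frac12]$ and is constant on $[2,\infty)$. It is Lipschitz, because $\psi'=u\omega/\psi$ on $(\frac12,2)$ and both $\omega(u)$ and $\psi(u)$ are comparable to $u-\frac12$ as $u\downarrow\frac12$. By construction, $\sum_{k\in\Z}4^k\psi(u/2^k)^2=u^2$.

Let $0<\eta<1/2$ be small in terms of $t$ and the norm. By the prime number theorem there are $k_0\ge1$ and primes $p_k$, $k\ge k_0$, with $2\eta2^k<p_k^d\le4\eta2^k$. These primes are distinct. Put
\[
a_k(u)=\eta2^k\psi(u/2^k)\quad(k\ge k_0),\qquad b(u)=u-\sum_{k\ge k_0}a_k(u).
\]
Then $a_k(u)<p_k^d$ and
\begin{equation}\label{squares}
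\sum_{k\ge k_0}a_k(u)^2=\eta^2u^2+O(1).
\end{equation}
At almost every $u$, at most two of the derivatives $a_k'(u)$ are nonzero. So $b'\ge1/2$ almost everywhere if $\eta$ is small.

\emph{A random sequence.} Let $\mathcal G_k=p_k^{-1}\Z^d/\Z^d$. Give each point of each grid $\mathcal G_k$ a birth time $\tau\in(0,\infty]$ with $\mathbb P(\tau\le u)=a_k(u)/p_k^d$. Points of different grids are treated as different points. Add uniformly distributed \emph{free} points of $\T^d$, the $n$th being born at time $b^{-1}(n)$. All these random choices are independent.

Let $N(u)$ be the number of points born by time $u$. Let $Z(u,r)$ be the number of ordered pairs of different such points at distance at most $r$. Clearly $\E N(u)=u+O(1)$ and $\Var N(u)=O(u)$.

Fix $0<s<4t$ and put $r=su^{-1/d}$. Only the $O(\log u)$ grids with $2^k<2u$ can have points born by time $u$. They contain $O(u)$ points in all, and each has $p_k^d\le8\eta u$. If $\eta$ is small, distinct points of any one of these grids are more than $4tu^{-1/d}$ apart. So no pair from a single grid is counted in $Z(u,r)$.

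For $k\ne l$, subtraction is a bijection from $\mathcal G_k\times\mathcal G_l$ onto $(p_kp_l)^{-1}\Z^d/\Z^d$. If $2^k,2^l\ge u^{2/3}$, then $rp_kp_l\gg u^{1/(3d)}$. By lattice point counting, the proportion of pairs in $\mathcal G_k\times\mathcal G_l$ at distance at most $r$ is then $(1+o(1))|K|r^d$, uniformly in $k,l$. The grids with $2^k<u^{2/3}$ take part in only $O(u^{2/3}\log u)$ close pairs of grid points. A pair containing a free point is close with probability exactly $|K|r^d$. Using \eqref{squares}, we get
\[
\E Z(u,r)=|K|r^d\Bigl(u^2-\sum_ka_k(u)^2\Bigr)+o(u)=(1-\eta^2)|K|s^du+o(u).
\]

The count $Z(u,r)$ depends on $O(u)$ independent variables. Resampling one changes it by at most twice the number of other points within distance $r$ of the old or new position of the point concerned. A ball of radius $r$ contains $O(\log u)$ relevant grid points, and a binomial number of free points with bounded mean. So Efron--Stein gives $\Var Z(u,r)=O(u\log^2u)$.

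Apply Chebyshev's inequality and the Borel--Cantelli lemma along $u=m^2$, for rational $s$. Then use the monotonicity of $N(u)$, and of $Z$ in both arguments. Almost surely,
\[
N(u)\sim u,\qquad Z(u,su^{-1/d})\sim(1-\eta^2)|K|s^du\quad\text{for all }0<s<4t .
\]
The finite birth times are almost surely distinct. List the points in order of birth as $y_1,y_2,\ldots\in[0,1)^d$. By monotonicity again, this sequence has $F_N(s)\to1-\eta^2$ for all $0<s<4t$.

\emph{Contraction.} Put $\lambda=(1-\eta^2)^{1/d}\in(\frac12,1)$ and $x_n=\lambda y_n$. Let $s\le t$. For large $N$, the torus distance from $x_m$ to $x_n$ is at most $sN^{-1/d}$ exactly when the distance from $y_m$ to $y_n$ in $\R^d$ is at most $(s/\lambda)N^{-1/d}$. This differs from the same condition in $\T^d$ only for close pairs lying within $O(N^{-1/d})$ of the boundary of the cube.

There are almost surely $o(N)$ such pairs. Indeed, fix $C$. The expected number of points born by time $2^i$ within $C2^{-i/d}$ of the boundary is $O(i2^{i(1-1/d)})$. The expected number of pairs of them at torus distance at most $C2^{-i/d}$ is $O(i^22^{i(1-1/d)})$. After division by $2^i$ this is summable in $i$, so the number of these pairs is almost surely $o(2^i)$.

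Hence $(x_n)$ has $F_N(s)\to(1-\eta^2)\lambda^{-d}=1$ for all $s\le t$. It lies in $[0,\lambda]^d$, so it is not uniformly distributed.
\end{proof}

\section{Proof of Theorem~\ref{C}}

The function $\Phi$ is real, even and uniformly continuous, with $|\Phi|\le\Phi(0)=1$. Each line parallel to $\xi$ meets $K$ in a segment. Integrating along these lines gives
\begin{equation}\label{decay}
|\Phi(\xi)|\le C_0/|\xi| .
\end{equation}
Also, $\Phi$ takes negative values. Otherwise the bounded function $\one_K$ would have a nonnegative, hence integrable, Fourier transform, and would agree almost everywhere with a continuous function. So $\kappa>0$ and the minimum is attained.

\subsection*{Proof of (i)}
Put $\gamma=1/q>1$. The inequality $q>\theta$ says that $1/(\gamma-1)>\kappa$. Choose $0<\eps<1/2$, then $c>0$, then $\Lambda\ge2\gamma$, so that
\[
\frac{1-\eps}{\gamma-1}\ge\kappa+\eps,\qquad
\Phi(\xi)\ge1-\eps\ \text{ for }|\xi|\le c,\qquad
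\frac{C_0}{c}\sum_{n\ge1}(\gamma/\Lambda)^n\le\eps .
\]
Let $h=s_1N^{-1/d}$, and let $\phi$ be the convolution of the uniform probability density on $\frac h2K$ with itself. Then $\phi$ is supported in $hK$, is at most $2^d/|hK|$, and has Fourier transform $\Phi(h\xi/2)^2$. Put
\[
v(\ell)=\Phi(h\ell/2)^2\,|\widehat{\nu_N}(\ell)|^2\ge0 .
\]
Below, $N$ is large and $C_1$ depends only on the norm. The periodization of $\phi$ has an absolutely convergent Fourier series. Separating the diagonal terms gives
\begin{equation}\label{total}
\sum_{\ell}v(\ell)=\iint\phi(x-y)\,d\nu_N\,d\nu_N\le2^d\Bigl(F_N(s_1)+\frac1{|K|s_1^d}\Bigr)\le C_1 .
\end{equation}
For $|\ell|\le cN^{1/d}/s_k$ we have $v(\ell)\ge\frac14|\widehat{\nu_N}(\ell)|^2$. So it suffices to bound the sum of $v(\ell)$ over the nonzero $\ell$ in this range. For $k=1$, \eqref{total} does this.

Let $k\ge2$, and put $t_j=s_j-s_1$ for $2\le j\le k$. Then $t_{j+1}\ge\Lambda t_j$. By convexity, $\one_{t_jN^{-1/d}K}*\phi\le\one_{s_jN^{-1/d}K}$. Since $s_j\ge\Lambda^{j-1}s_1\ge\Lambda^{j-1}$, it follows that
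\[
\sum_\ell\Phi(t_jN^{-1/d}\ell)\,v(\ell)\le\Bigl(\frac{s_j}{t_j}\Bigr)^d\Bigl(F_N(s_j)+\frac1{|K|s_j^d}\Bigr)\le1+C_1\Lambda^{1-j}.
\]
The term $\ell=0$ equals $1$. Remove it, multiply by $\gamma^j$, and sum over $j$. With $H(\xi)=\sum_{j=2}^k\gamma^j\Phi(t_j\xi)$, we get
\begin{equation}\label{comb}
\sum_{\ell\ne0}H(N^{-1/d}\ell)\,v(\ell)\le C_1\gamma .
\end{equation}

If $t_k|\xi|\le c$, then $H(\xi)\ge\gamma^k/2$. Otherwise let $i\ge2$ be the least index with $t_i|\xi|>c$. Use $\Phi\ge1-\eps$ for $j<i$, then $\Phi\ge-\kappa$ for $j=i$, and \eqref{decay} for $j>i$. This gives
\[
H(\xi)\ge(1-\eps)\frac{\gamma^i-\gamma^2}{\gamma-1}-\kappa\gamma^i-\eps\gamma^i\ge-\frac{\gamma^2}{\gamma-1}.
\]
Combining these bounds with \eqref{total} and \eqref{comb} yields
\[
\frac{\gamma^k}2\sum_{0<|\ell|\le cN^{1/d}/t_k}v(\ell)\le C_1\gamma+\frac{C_1\gamma^2}{\gamma-1}.
\]
Since $t_k<s_k$, this proves (i). \qed

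\subsection*{Proof of (ii)}
Since $q<\theta$, the number $\eps=\frac13\bigl(\kappa-\frac q{1-q}\bigr)$ is positive. Choose $\xi_0$ with $\Phi(\xi_0)=-\kappa$. Then choose $0<\delta<1/2$ and $\Lambda\ge2/q$ so that
\[
\Phi(e^v\xi_0)\le-\kappa+\eps\ \text{ for }|v|\le\delta,\qquad
\frac{2C_0}{|\xi_0|}\sum_{n\ge1}(q\Lambda)^{-n}\le\eps .
\]
Let $\chi(v)=\cos(\pi v/2)$ for $|v|\le1$, and $\chi(v)=0$ otherwise. This function is Lipschitz, and $\sum_{i\in\Z}\chi(v-i)^2=1$. Let $\ell_{j,i}\in\Z^d$ be a lattice point nearest to $e^{\delta i}\xi_0/s_j$. Take $i_0$ so large that $\ell_{j,i}\ne0$ for all $j\le k$ and $i\ge i_0$. For $u>0$ and $x\in\T^d$ put
\[
G_u(x)=1+\alpha q^{(k+1)/2}\cos(2\pi e_1\cdot x)
+\alpha\sum_{j=1}^kq^{j/2}\sum_{i\ge i_0}\chi\Bigl(\frac{\log u}{\delta d}-i\Bigr)\cos(2\pi\ell_{j,i}\cdot x).
\]
For each $u$ at most two values of $i$ contribute, and $\sum_j q^{j/2}<\infty$. So we can fix $\alpha>0$, depending only on $q$ and $\delta$, such that $|\partial_u(uG_u)-1|\le1$ for almost every $u$. The functions
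\[
f_n=\int_{n-1}^n\partial_u(uG_u)\,du
\]
are then probability densities bounded by $2$, and $N^{-1}\sum_{n\le N}f_n=G_N$. Let the points $x_n$ be independent, with densities $f_n$. For fixed $s$,
\begin{equation}\label{mean}
\E F_N(s)=\sum_\ell\Phi(sN^{-1/d}\ell)\,|\widehat{G_N}(\ell)|^2+O(1/N).
\end{equation}

Each frequency $\ell_{l,i}$ occurring in $G_N$ satisfies $N^{-1/d}\ell_{l,i}=e^v\xi_0/s_l+o(1)$, where $v=\delta i-(\log N)/d\in[-\delta,\delta]$. Since $\Lambda>e^\delta$, the frequencies $\pm e_1$ and $\pm\ell_{l,i}$ occurring in $G_N$ are distinct for large $N$. Those with a given index $l$ carry total weight $\alpha^2q^l/2$ in \eqref{mean}, and $\pm e_1$ carry total weight $\alpha^2q^{k+1}/2$.

Take $s=s_j$. Use \eqref{decay} for $l<j$, the choice of $\delta$ for $l=j$, and $\Phi\le1$ for the remaining frequencies. We obtain
\[
\frac2{\alpha^2}\limsup_N\bigl(\E F_N(s_j)-1\bigr)
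\le\frac{2C_0}{|\xi_0|}\sum_{l<j}q^l\Lambda^{l-j}+(\eps-\kappa)q^j+\frac{q^{j+1}}{1-q}\le-\eps q^j<0 .
\]
The vectors $N^{-1/d}\ell$ contributing to \eqref{mean} stay bounded. So by uniform continuity of $\Phi$ there is $s_j'>s_j$ with $(s_j'/s_j)^d\limsup_N\E F_N(s_j')<1$.

Since $f_n\le2$, the number of points $x_1,\dots,x_N$ in a ball of radius $s_j'N^{-1/d}$ has bounded second moment. Efron--Stein gives $\Var F_N(s_j')=O(1/N)$. Hence $F_{m^2}(s_j')-\E F_{m^2}(s_j')\to0$ almost surely. For large $m$ and $(m-1)^2<N\le m^2$,
\[
F_N(s_j)\le\frac{m^2}N\Bigl(\frac{s_j'}{s_j}\Bigr)^dF_{m^2}(s_j').
\]
Thus the sequence is almost surely sub-Poissonian at every $s_j$. Finally, by the strong law of large numbers, $\widehat{\nu_N}(e_1)\to\frac12\alpha q^{(k+1)/2}$ almost surely. This proves (ii) with $c=\alpha^2q/4$. \qed

\section{The geometric hypotheses in Theorem~\ref{B}}\label{examples}

\subsection*{The cone condition cannot be dropped from (a)}
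Let $X=\{\pm1\}^{\N}$, with the uniform product measure $\mu$. For $x\ne y$ let $k=k(x,y)$ be the first coordinate at which they differ. Let $j$ be the least power of $2$ greater than $k$, and put
\[
\rho(x,y)=4^{-k}+4^{-j}\,\one[x(j)=y(j)] .
\]
This is a metric. Indeed, any three distinct points can be labelled so that $k(x,y)=k(x,z)=k<k(y,z)$. Then $\rho(y,z)$ is the shortest side. The other two sides are equal unless $y(j)\ne z(j)$, in which case they differ by $4^{-j}\le\rho(y,z)$. Since $4^{-k}\le\rho(x,y)\le\frac54\,4^{-k}$, the space is compact and doubling, and $M(r)=O(r^{-1/2})$.

Let $j\ge4$ be a power of $2$, and let $j/2\le k<j$. The ball $B(x,4^{-k})$ has two parts. One is the cylinder of length $k$ containing $x$, of measure $2^{-k}$. The other is $\{y:k(x,y)=k,\ y(j)=-x(j)\}$, of measure $2^{-k-1}$. So $A_{4^{-k}}$ fixes the functions $1$ and $x(1)$, and it multiplies $x(j)$ by $-1/3$. The probability density
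\[
f_j(x)=1+\tfrac14x(1)+\tfrac{\sqrt3}4x(j)
\]
therefore satisfies $\langle f_j,A_{4^{-k}}f_j\rangle=1+\frac1{16}-\frac1{16}=1$.

For $N=4^j$, place $N$ points so that each cylinder of length $j$ contains $2^jf_j+O(1)$ of them. The numbers $r_N=4^{-j}$ are admissible. The balls above depend only on the first $j$ coordinates, so $P_N(4^{-k})=1+O(2^{-j})$. Thus $P_N(sr_N)\to1$ for every $s\in\{4,4^2,4^3,\dots\}$. But this triangular array has $\nu_N\to(1+\frac14x(1))\mu\ne\mu$.

\subsection*{Doubling cannot be dropped}
Davies \cite{Da} constructed a compact metric space carrying two distinct Borel probability measures $\mu,\nu$ that agree on all closed balls. They have the same support, which we take as $X$. Let the $x_n$ be independent with law $\nu$. For each fixed $r$, the summands of $P_N(r)$ are bounded and have mean $1$. By the strong law for $U$-statistics, almost surely $P_N(r)\to1$ for all rational $r>0$. Also $\nu_N\to\nu$ almost surely.

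Fix such a realization. Let $r_N=1/m_N$, where the integers $m_N$ tend to infinity so slowly that $M(r_N)=o(N)$ and $\max_{s\in\N,\,s\le m_N}|P_N(s/m_N)-1|\to0$. Then $(r_N)$ is admissible and $P_N(sr_N)\to1$ for every $s$ in the thick set $\N$. But $\nu_N\to\nu\ne\mu$.

\end{document}
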